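# A short proof of the thermodynamic limit of the canonical magnetization of a charged Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean proved that the canonical magnetization of the ideal Bose gas in a constant magnetic field has a thermodynamic limit at every positive temperature, density and field. He also proved that, in a cube of side $L$, it differs from the grand canonical magnetization by $O(L^{-3/2+\delta})$. We give a short real-variable proof, which improves the error to $O(L^{-3})$. Landau's inequality $\|g'\|^2\le 4\|g\|\,\|g''\|$ replaces magnetic perturbation theory, and Newton's recursion for the partition functions replaces the saddle point method.

## 1. The theorem

### Setting

Let $\Lambda=(-L/2,L/2)^3$, $V=L^3$ and $\mathbf a(\mathbf x)=\frac12(-x_2,x_1,0)$. Put $\omega=\kappa B$, where $B$ is the field and $\kappa$ is the charge divided by the speed of light. Let $H_L(\omega)$ be the Friedrichs extension of $\frac12(-i\nabla-\omega\mathbf a)^2$ from $C_0^\infty(\Lambda)$, with eigenvalues $E_j$. Fix $\beta>0$ and set

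$$w_j=e^{-\beta E_j},\qquad \theta_{k,L}(\omega)=\frac1V\operatorname{tr}e^{-k\beta H_L(\omega)}=\frac1V\sum_j w_j^k\qquad(k\ge1).$$

The $n$-boson partition functions $Z_n$ have the generating function

$$\sum_{n\ge0}Z_nz^n=\prod_j\frac1{1-zw_j}=\exp\Big(V\sum_{k\ge1}\theta_{k,L}\frac{z^k}{k}\Big).\tag{1}$$

We put $Z_n=0$ for $n<0$. The grand canonical pressure, density and magnetization are

$$P_L(z,\omega)=\frac1\beta\sum_{k\ge1}\theta_{k,L}\frac{z^k}k,\qquad \rho_L(z,\omega)=\sum_{k\ge1}\theta_{k,L}z^k,\qquad \Gamma_L=-\kappa\,\partial_\omega P_L.\tag{2}$$

For $L=\infty$ we use the same formulas, with

$$\theta_{k,\infty}(\omega)=(2\pi k\beta)^{-3/2}\,\frac{k\beta\omega/2}{\sinh(k\beta\omega/2)}.$$

Let $\rho,\omega>0$. For finite $L$, the density $\rho_L$ increases from $0$ to $\infty$ on $0\le z<1/\max_j w_j$. The same holds for $\rho_\infty$ on $0\le z<e^{\beta\omega/2}$, because $\theta_{k,\infty}$ is asymptotic to a positive multiple of $k^{-1/2}e^{-k\beta\omega/2}$. So for each $L\le\infty$ there is a unique fugacity $x_L$ in the corresponding interval with $\rho_L(x_L,\omega)=\rho$.

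As in [1], the particle number is $N=\rho L^3$, and $L\to\infty$ through values for which $N$ is an integer. The canonical magnetization and the grand canonical magnetization at density $\rho$ are

$$m_L=-\frac{\kappa}{\beta V}\,\partial_\omega\log Z_N,\qquad \tilde m_L=\kappa\,\frac{d}{d\omega}\Big(\frac\rho\beta\log x_L-P_L(x_L,\omega)\Big).$$

**Theorem.** *For all $\beta,\rho,\omega>0$, both $m_L$ and $\tilde m_L$ converge to $\Gamma_\infty(x_\infty,\omega)$ as $L\to\infty$. Moreover, there are constants $C$ and $L_0$, depending on $\beta,\rho,\omega$, such that*

$$|m_L-\tilde m_L|\le C\,L^{-3}\qquad(L\ge L_0).$$

### Previous results

The theorem with error $C_\delta L^{-3/2+\delta}$, for $0<\delta<\frac12$, is the main result of Cornean [1, Theorem 2]. His proof has two parts.

1. It shows that $\Gamma_L\to\Gamma_\infty$ locally uniformly on $\mathbb C\setminus[e^{\beta\omega/2},\infty)$. This takes thirteen propositions, covering gradient bounds for Dirichlet heat kernels, gauge-invariant perturbation theory in trace norm and exponential decay of resolvent kernels. Vitali's theorem then gives the limit.
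2. It passes to the canonical ensemble by the Darwin–Fowler saddle point method. This also uses the Angelescu–Corciovei theorem [2] on the pressure.

Briet, Cornean and Louis [3, 4] extended the first part to all derivatives in $\omega$ by developing the same perturbation theory further. I know of no simpler proof of the theorem in the literature, and of no better error bound.

Brownian loops were used to study orbital magnetism by Macris, Martin and Pulé [5, 6], and we start from that representation. Used directly, it controls $\Gamma_L$ for $|z|<1$. This is not enough, since $x_\infty$ can be any point of $(0,e^{\beta\omega/2})$.

### What is new

The new elements are the rate $L^{-3}$ and the following two arguments, which replace the two parts of Cornean's proof.

1. The traces $\theta_{k,L}$ decay exponentially in $k$, and each of their $\omega$-derivatives grows at most polynomially. These two easy facts force the derivatives to decay at the same exponential rate (Section 2). This reaches every fugacity below $e^{\beta\omega/2}$.
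2. The series for $m_L$ is the series for $\tilde m_L$ with $x_L^k$ replaced by $Z_{N-k}/Z_N$. An elementary inequality, valid for every ideal Bose gas, compares these two numbers (Section 3).

No result of [1]–[6] is used.

### Classical inputs

Let $b$ be a standard Brownian bridge in $\mathbb R^3$ with $b(0)=b(1)=0$, and let $A=\frac12\int_0^1(b_1\,db_2-b_2\,db_1)$ be its area. We quote two standard formulas.

**The Feynman–Kac–Itô formula** [7, Section 6]. For $t>0$, the operator $e^{-tH_L(\omega)}$ has a continuous kernel. Its diagonal value at $\mathbf x\in\Lambda$ is

$$(2\pi t)^{-3/2}\,\mathbb E\Big[e^{-i\omega\int\mathbf a(\gamma)\cdot d\gamma}\,\mathbf 1_{\{\gamma\subset\Lambda\}}\Big],\qquad \gamma=\mathbf x+\sqrt t\,b.$$

Since the operator is positive, its trace is the integral of this diagonal.

**Lévy's area formula** [8]. For real $s$,

$$\mathbb E\,e^{isA}=\frac{s/2}{\sinh(s/2)}.$$

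This is the usual formula for the diagonal of the magnetic heat kernel on $\mathbb R^3$. The right side is smooth, so $A$ has moments of all orders.

Both inputs also underlie [1], which uses the diamagnetic inequality from [7] and the explicit heat kernel on $\mathbb R^3$.

## 2. Derivatives of the heat traces

**Lemma 1.** *Let $g_{k,L}$ be smooth real functions on a half-line $I=[\omega_0,\infty)$, and let $\|\cdot\|$ be the supremum norm on $I$. For $m\ge0$ put*

$$R_m=\limsup_{k\to\infty}\Big(\sup_L\big\|g_{k,L}^{(m)}\big\|\Big)^{1/k}.$$

*If $\sup_mR_m<\infty$, then $R_m\le R_0$ for all $m$.*

*Proof.* Taylor's formula gives $\|g'\|\le\frac2h\|g\|+\frac h2\|g''\|$ for every $h>0$. Optimizing in $h$ gives Landau's inequality [9], $\|g'\|^2\le4\|g\|\,\|g''\|$. Applied to $g_{k,L}^{(m)}$, it yields

$$R_{m+1}^2\le R_mR_{m+2}.$$

Suppose that $R_{m+1}>R_m$ for some $m$. Then $R_m>0$, and by induction $R_{n+1}/R_n\ge R_{m+1}/R_m>1$ for all $n\ge m$. So $R_n\to\infty$, a contradiction. ∎

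**Lemma 2.** *The functions $\theta_{k,L}$ are smooth, and the following hold for every $m\ge0$.*

*(a) $\theta_{k,L}^{(m)}(\omega)\to\theta_{k,\infty}^{(m)}(\omega)$ as $L\to\infty$, for each $k$ and $\omega$.*

*(b) If $\omega_0>0$ and $q>e^{-\beta\omega_0/2}$, there is a constant $C$ such that*

$$|\theta_{k,L}^{(m)}(\omega)|\le Cq^k\qquad\text{for all } k\ge1,\ L\le\infty,\ \omega\ge\omega_0.$$

*Proof.* Let $t=k\beta$. The loop $\gamma=\mathbf x+\sqrt t\,b$ is closed and $\mathbf a$ is linear, so $\int\mathbf a(\gamma)\cdot d\gamma=tA$, independently of $\mathbf x$. Integrating the Feynman–Kac–Itô formula over $\mathbf x$ gives

$$\theta_{k,L}(\omega)=(2\pi t)^{-3/2}\,\mathbb E\big[\chi_L\,e^{-i\omega tA}\big],\qquad \chi_L=\frac1V\big|\{\mathbf x\in\Lambda:\ \mathbf x+\sqrt t\,b\subset\Lambda\}\big|.$$

Here $\chi_L$ does not depend on $\omega$, and $0\le\chi_L\le1$. Also $\chi_L\to1$ as $L\to\infty$, because each loop is bounded. By Lévy's formula, the same representation holds for $\theta_{k,\infty}$ with $\chi_\infty=1$.

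Since $A$ has all moments, we may differentiate under the expectation. Dominated convergence gives (a). We also get, for all $k$, $L$ and $\omega$,

$$|\theta_{k,L}^{(m)}(\omega)|\le(2\pi t)^{-3/2}\,t^m\,\mathbb E|A|^m\le C_mk^m.\tag{3}$$

Next, $H_L(\omega)\ge\omega/2$. Indeed, with $\Pi=-i\nabla-\omega\mathbf a$, we have $\Pi_1^2+\Pi_2^2=(\Pi_1+i\Pi_2)^*(\Pi_1+i\Pi_2)+\omega$ on $C_0^\infty(\Lambda)$. So for $\omega\ge\omega_0$ we have $w_j\le e^{-\beta\omega_0/2}$, and

$$0\le\theta_{k,L}(\omega)\le e^{-(k-1)\beta\omega_0/2}\,\theta_{1,L}(\omega)\le C_0\,e^{-(k-1)\beta\omega_0/2}.\tag{4}$$

Apply Lemma 1 to $g_{k,L}=\theta_{k,L}$, $L<\infty$. By (3), $R_m\le1$ for all $m$. By (4), $R_0\le e^{-\beta\omega_0/2}<q$. Hence $R_m<q$.

This proves (b) for large $k$, uniformly in $L<\infty$, and (3) covers the finitely many remaining $k$. The bound passes to $L=\infty$ by (a). ∎

## 3. Ratios of partition functions

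**Lemma 3.** *Let $(w_j)$ be a summable sequence of positive numbers, let $T_k=\sum_jw_j^k$, and define $Z_n$ by the product in (1). Suppose that $N\ge1$ is an integer and that $x>0$ satisfies $\sum_{k\ge1}T_kx^k=N$. Put*

$$S=T_1x,\qquad D=\sum_{k\ge2}\binom k2T_kx^k.$$

*Then, for every $k\ge1$,*

$$1-\frac1S\binom k2\ \le\ \frac{Z_{N-k}}{x^kZ_N}\ \le\ \Big(1+\frac D{S^2}\Big)^k.$$

The first step of the proof, log-concavity of $Z_n$, is known: see Lewis, Zagrebnov and Pulé [10] and Sütő [11]. Deuchert, Seiringer and Yngvason [12, Appendix A] compare the two ensembles using monotonicity properties of the same kind. We include a proof of this step.

*Proof.* Replacing $w_j$ by $xw_j$, we may assume that $x=1$. Then $S=T_1$ and $\sum_kT_k=N$. Put $r_n=Z_{n-1}/Z_n$ for $n\ge1$, and $r_n=0$ for $n\le0$. Then

$$Z_{n-k}/Z_n=r_nr_{n-1}\cdots r_{n-k+1}\qquad(n\ge0,\ k\ge1).$$

*Step 1: $r_n$ is nondecreasing.* Equivalently, $Z_n^2\ge Z_{n-1}Z_{n+1}$ for $n\ge1$. This is clear for a single weight. Adding a weight $w$ replaces $Z_n$ by

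$$\hat Z_n=\sum_{i=0}^nw^iZ_{n-i}=Z_n+w\hat Z_{n-1}.$$

If the old ratios are nondecreasing, then

$$\hat Z_n^2-\hat Z_{n-1}\hat Z_{n+1}=\hat Z_nZ_n-\hat Z_{n-1}Z_{n+1}=Z_{n+1}\sum_{i=0}^nw^iZ_{n-i}\,(r_{n+1}-r_{n-i})\ge0.$$

This proves the claim for finitely many weights. The general case follows by monotone convergence.

*Step 2: $r_{n+1}-r_n\le1/S$.* Logarithmic differentiation of the generating function gives Newton's recursion $nZ_n=\sum_{k\ge1}T_kZ_{n-k}$. Thus

$$n=\sum_{k\ge1}T_k\,r_nr_{n-1}\cdots r_{n-k+1}\qquad(n\ge0).\tag{5}$$

By Step 1, every term on the right is nondecreasing in $n$. When $n$ increases by one, so does the sum. Hence its first term, $Sr_n$, increases by at most one. For $n<0$ the claim is trivial.

*Step 3: the two bounds.* Let $u_k=Z_{N-k}/Z_N=r_N\cdots r_{N-k+1}$. By Step 1, $u_k\le r_N^k$. By (5) at $n=N$,

$$\sum_{k\ge1}T_k(u_k-1)=0.\tag{6}$$

This forces $r_N\ge1$, since otherwise every term would be negative. Step 2 now gives $r_{N-i}\ge(1-i/S)_+$ for all $i\ge0$. Therefore

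$$u_k\ge\prod_{i=0}^{k-1}\Big(1-\frac iS\Big)_+\ge1-\frac1S\binom k2,$$

which is the lower bound. Inserting it in (6) gives

$$S(r_N-1)=\sum_{k\ge2}T_k(1-u_k)\le\frac DS.$$

Hence $u_k\le r_N^k\le(1+D/S^2)^k$. ∎

## 4. Proof of the theorem

Fix $y$ with $x_\infty<y<e^{\beta\omega/2}$. Choose $\omega_0\in(0,\omega)$ and $q$ such that $e^{-\beta\omega_0/2}<q<1/y$. Below, $C$ denotes positive constants independent of $k$ and $L$. By Lemma 2(b),

$$|\theta_{k,L}|+|\theta_{k,L}'|\le Cq^k\quad\text{on }[\omega_0,\infty),\qquad\text{where } qy<1.\tag{7}$$

In particular, $P_L$ and $\rho_L$ are $C^1$ on $(0,y)\times(\omega_0,\infty)$, and their series may be differentiated term by term.

**The grand canonical magnetization.** By (7), Lemma 2(a) and dominated convergence, $\rho_L(z,\omega)\to\rho_\infty(z,\omega)$ for $0<z<y$. These functions are strictly increasing in $z$, so $x_L\to x_\infty$.

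For large $L$ we thus have $x_L<y$. Since $\partial_z\rho_L>0$, the implicit function theorem shows that $x_L$ is differentiable in $\omega$. In the definition of $\tilde m_L$, the terms containing $\partial_\omega x_L$ cancel, because $\partial_zP_L(x_L,\omega)=\rho/(\beta x_L)$. Therefore

$$\tilde m_L=\Gamma_L(x_L,\omega)=-\frac\kappa\beta\sum_{k\ge1}\frac{\theta_{k,L}'(\omega)}k\,x_L^k.\tag{8}$$

By dominated convergence again, $\tilde m_L\to\Gamma_\infty(x_\infty,\omega)$.

**The canonical magnetization.** By (1), $Z_N$ is a polynomial in $\theta_{1,L},\dots,\theta_{N,L}$. Its partial derivative with respect to $\theta_{k,L}$ is $VZ_{N-k}/k$. The chain rule gives

$$m_L=-\frac\kappa\beta\sum_{k\ge1}\frac{\theta_{k,L}'(\omega)}k\,\frac{Z_{N-k}}{Z_N}.\tag{9}$$

**Comparison.** Apply Lemma 3 with $T_k=V\theta_{k,L}$ and $x=x_L$. We have $S/V\to\theta_{1,\infty}x_\infty>0$, and (7) gives $D\le CV$ for large $L$. Put $\varepsilon=D/S^2$. Then, for large $L$,

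$$1/S\le C/V,\qquad \varepsilon\le C/V,\qquad x_L(1+\varepsilon)\le y.$$

Since $(1+\varepsilon)^k-1\le k\varepsilon(1+\varepsilon)^k$, Lemma 3 gives, for all $k\ge1$,

$$\Big|\frac{Z_{N-k}}{Z_N}-x_L^k\Big|\le\Big(\frac{k^2}S+k\varepsilon\Big)y^k\le\frac CV\,k^2y^k.$$

Subtracting (8) from (9) and using (7), we obtain

$$|m_L-\tilde m_L|\le\frac CV\sum_{k\ge1}k\,(qy)^k\le\frac{C}{L^3}.$$

In particular, $m_L\to\Gamma_\infty(x_\infty,\omega)$. ∎

**Remark.** The shape of $\Lambda$ entered only through $\chi_L\to1$. The same proof gives the theorem, with error $O(1/V)$, for every van Hove sequence of bounded open sets. These are the sequences in which, for each $r>0$, the fraction of the volume within distance $r$ of the boundary tends to zero.

## 5. A by-product: complex fugacities

The proof of the theorem is complete, and it used only real fugacities. We add that Lemma 1 also recovers Cornean's main technical result [1, Lemma 1], together with its extension to all derivatives in [3, 4].

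Extend the pressure to the cut plane by $P_L=-(\beta V)^{-1}\sum_j\log(1-zw_j)$, with the principal logarithm.

**Proposition.** *Let $\omega>0$ and $m\ge0$. Then $P_\infty(\cdot,\omega)$ continues analytically to $\mathbb C\setminus[e^{\beta\omega/2},\infty)$, and $\partial_\omega^mP_L\to\partial_\omega^mP_\infty$ uniformly on every compact subset $K$ of this domain.*

*Proof.* Choose $\omega_0\in(0,\omega)$ so that $K\subset U:=\mathbb C\setminus[z_0,\infty)$, where $z_0=e^{\beta\omega_0/2}$. The Koebe-type map $\psi(\zeta)=4z_0\zeta/(1+\zeta)^2$ takes the unit disc conformally onto $U$. For $s\ge\omega_0$, expand

$$P_L(\psi(\zeta),s)=\sum_{k\ge1}g_{k,L}(s)\,\zeta^k\qquad(|\zeta|<1).\tag{10}$$

Each $g_{k,L}$ is a linear combination of $\theta_{1,L},\dots,\theta_{k,L}$ with real coefficients independent of $L$ and $s$. By Lemma 2(a), it converges pointwise, with all derivatives, to the corresponding combination $g_{k,\infty}$. We apply Lemma 1 to the $g_{k,L}$.

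For $z$ in a compact subset of $U$ and $0\le w\le1/z_0$, the product $zw$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$. Hence $|\log(1-zw)|\le Cw$, and so $|P_L(z,s)|\le C\theta_{1,L}(s)\le C'$, uniformly in $L$ and $s\ge\omega_0$. Cauchy's estimate gives $R_0\le1$.

Now choose $\eta\in(0,1)$ with $|\psi(\zeta)|\le\frac12$ for $|\zeta|\le\eta$. By (2) and (3), each $\partial_s^mP_L(\psi(\zeta),s)$ is bounded on this disc, uniformly in $L$ and $s$. Cauchy's estimate gives $R_m\le1/\eta$ for all $m$.

Lemma 1 now yields $R_m\le1$. So (10) may be differentiated in $s$ term by term. By dominated convergence, it converges with each $s$-derivative, locally uniformly in $|\zeta|<1$, to $\sum_kg_{k,\infty}(s)\zeta^k$. This limit equals $P_\infty(\psi(\zeta),s)$ near $\zeta=0$, so it provides the continuation. Since $\psi^{-1}(K)$ is compact, the proposition follows. ∎
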